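# Optimal Support Recovery in the Sparse β-Model

Claude

*Autonomous unpublished manuscript*

## Abstract

The sparse β-model (SβM) describes a network by a common background and a small core of nodes with their own parameters. The core is estimated by $\ell_0$-penalized likelihood with BIC. Consistency of this procedure was left open, and the procedure was thought to be computationally infeasible with covariates or directed edges. We address both questions through one theorem: up to an explicit error, the penalized estimator treats each node as would an oracle that knows every other parameter. The theorem covers undirected and directed networks with covariates, from dense networks to networks of vanishing average degree, and it places no condition on the magnitudes of the node parameters. We deduce that BIC is selection consistent down to bounded degrees. In the original SβM it attains the information-theoretic threshold at every parameter vector with moderately sparse support, even against estimators that know the parameters up to a relabeling of the nodes. Putting the effective sample size into BIC destroys consistency in sparse networks. Finally, the same guarantees are attained in polynomial time by minimum cuts.

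## 1 Introduction

Most observed networks have few edges and very unequal degrees. A few nodes form a well-connected core, and finding that core is often the purpose of the analysis. The β-model (Chatterjee et al., 2011; Yan and Xu, 2013) accounts for unequal degrees with one parameter per node, but a node with a handful of edges carries little information about its parameter.

Chen, Kato and Leng (2021), henceforth CKL, introduced the SβM to overcome this difficulty. In their model only the core nodes have their own parameters. They estimate the core by $\ell_0$-penalized likelihood and select its size by BIC. Their asymptotic normality theorem covers very sparse networks but takes the core as known. For an unknown core they give a β-min condition under which it appears on the solution path. That condition can hold only at densities of order $\sqrt{\log n/n}$ or more, and it deteriorates as the largest parameter grows. They leave the consistency of BIC open. They also regard the $\ell_0$ approach as infeasible for directed networks and for networks with covariates.

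Later work has mostly used convex penalties. Stein, Feng and Leng (2025) and Stein and Leng (2023) analyze $\ell_1$-penalized estimators with covariates and with directed edges, under conditions that require polynomially growing degrees. Shao et al. (2021) threshold an $\ell_2$-penalized estimator. In a model with two parameter values, they recover the core when $(\max_i E[d_i])^3\log n=o((\min_iE[d_i])^4)$, where $d_i$ is the degree of node $i$. This excludes both bounded degrees and strong heterogeneity. Shang et al. (2026) use an information criterion to group equal parameters. Mukherjee et al. (2018) obtain sharp thresholds in a related model for detecting that a core exists. To our knowledge, the threshold for recovering the core has not been determined.

General results on BIC do not settle the matter either. There are about $n^2/2$ dyads and $n$ candidate parameters, which is exactly the boundary case excluded by the consistency theorem for ordinary BIC in Chen and Chen (2008). In addition, the true parameter lies on the boundary of the parameter space, and maximum likelihood estimates need not exist.

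In this paper, we show that the $\ell_0$-penalized estimator reduces to separate one-dimensional likelihood ratio tests. The reduction does not require any individual parameter to be estimated well. To judge a node, we only need the probabilities with which it would connect to the others if it belonged to the background. The many background nodes share this vector of probabilities, up to covariate effects, so its estimation error is divided by $n$.

The reduction yields the consistency of BIC, a matching lower bound, explicit thresholds at all densities with background degree bounded away from zero, and a polynomial-time algorithm. For dense networks the threshold has the form known from the Gaussian sequence model (Butucea et al., 2018). At bounded background degree it is different: a core of $s_0=n^a$ equally active nodes, $0<a<1$, is recoverable when their expected degree exceeds $\log s_0$ by a constant factor, and is not recoverable when it falls short by a constant factor.

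Several of our tools are borrowed. Comparison with an oracle that knows all other nodes is standard in community detection (Abbe and Sandon, 2015). Our likelihood inequality follows Wong and Shen (1995), and our lower bound uses the swapping argument behind the monotonicity lemma of CKL. The algorithm combines the cut construction of Ishikawa (2003) with the doubling of variables used in roof duality (Hammer et al., 1984). Han et al. (2022) exploit submodularity for $\ell_0$ penalties in Markov random fields.

Section 2 defines the model and the estimator. Section 3 gives the statistical results and Section 4 the computational ones. Section 5 concludes. All proofs are in the Appendix.

### 1.1 Notation

Let $\sigma(x)=1/(1+e^{-x})$. We write $S(\beta)$ for the support of $\beta$, $\|\beta\|_0=|S(\beta)|$, and $a\wedge b=\min\{a,b\}$. The letters $c$ and $C$ denote positive constants that depend only on $p,c_0,C_0$ below and may change from line to line. All statements are for sufficiently large $n$, and all parameters may depend on $n$.

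## 2 Sparse β-Model with Covariates and Directed Edges

We treat both kinds of network together. Let $V$ be a set of *effects*, and write $u\sim v$ when $\{u,v\}$ is a dyad.

- For an undirected network, $V=\{1,\dots,n\}$ and all pairs are dyads.
- For a directed network, $V$ contains a sender effect and a receiver effect for each node. The dyads join the sender effect of $i$ to the receiver effect of $j\ne i$.

In both cases $|V|\le2n$ and each effect belongs to $n-1$ dyads. The edge indicators $A_{uv}=A_{vu}$ are independent across dyads, with
$$
P(A_{uv}=1)=\sigma(\mu+z_{uv}^T\xi+\beta_u+\beta_v),\qquad \beta\in[0,\infty)^V .
$$
Here $z_{uv}=z_{vu}\in\mathbb R^p$ are given covariates and $p\ge0$ is fixed. The undirected model with $p=0$ is the SβM of CKL.

Let $d_u=\sum_{v\sim u}A_{uv}$ and $\theta=(\mu,\xi,\beta)$. The true value is $\theta_0=(\mu_0,\xi_0,\beta_0)$, with $S_0=S(\beta_0)$ and $s_0=|S_0|$. Define
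$$
\rho=e^{\mu_0},\qquad \lambda=n\rho,\qquad m_n=\frac{n\lambda}{\lambda+\log n}.
$$
Thus $\lambda$ is the order of the average degree within the background, and $m_n$ is of order $\min\{n,\ n^2\rho/\log n\}$. The following assumption is in force throughout.

**Assumption 1.** There are constants $c_0\in(0,1)$ and $C_0\ge1$ such that:

(a) $n^{-2+c_0}\le\rho\le C_0$;

(b) $\|z_{uv}\|_\infty\le C_0$, and the parameter space for $\xi$ is $[-C_0,C_0]^p$, which contains $\xi_0$;

(c) for every $v\in V$ and every affine $f:\mathbb R^p\to\mathbb R$,
$$\max_{u\sim v}f(z_{uv})^2\le \frac{C_0}{n-1}\sum_{u\sim v}f(z_{uv})^2 .$$

Conditions (b) and (c) are vacuous when $p=0$. Condition (c) is a bound on leverage. It holds when the covariates are determined by finitely many node classes, each containing a fixed fraction of the nodes. It also holds with probability tending to one for bounded i.i.d. covariates with nonsingular covariance.

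The assumption does not involve $\beta_0$. The core may contain most of the edges, and some nodes may be adjacent to all others.

Let $\ell_n(\theta)$ be the negative log-likelihood, and let $L(T)=\inf\{\ell_n(\theta):S(\beta)\subset T\}$. The infimum need not be attained. Given a penalty $t$ and a bound $\bar s$ on the model size, as CKL recommend, the estimator is
$$
\hat S_t\in\operatorname*{argmin}_{T\subset V,\ |T|\le\bar s}\{L(T)+t|T|\}. \tag{1}
$$
Our results hold for all minimizers simultaneously. BIC corresponds to
$$t_{\rm BIC}=\tfrac12\log(\text{number of dyads})\in[\log n-1,\ \log n].$$

We now define the oracle. For $q\in(0,1)^{n-1}$, let
$$
\psi_q(b)=\sum_v\log(1-q_v+q_ve^b),\qquad \Lambda(d;q)=\sup_{b\ge0}\{bd-\psi_q(b)\}.
$$
The *background row* of $u$ is the vector $q_u(\theta)$ with entries $\sigma(\mu+z_{uv}^T\xi+\beta_v)$, $v\sim u$. It does not involve $\beta_u$. Changing $\beta_u$ from $0$ to $b$ lowers $\ell_n$ by $bd_u-\psi_{q_u(\theta)}(b)$. Hence
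$$
\Lambda_u=\Lambda(d_u;q_u(\theta_0))
$$
is the log-likelihood ratio statistic for testing $\beta_u=0$ when all other parameters are known. The expected number of core effects missed by this oracle at level $x$ is
$$
M(x)=\sum_{u\in S_0}P(\Lambda_u\le x).
$$

## 3 Support Recovery in SβM

### 3.1 Reduction to one-dimensional tests

**Theorem 1 (Oracle characterization).** *There are constants $c,C$ for which the following holds whenever $s_0\le\bar s\le cm_n$. With probability at least $1-1/n$, for all $t\in[0,2\log n]$, and with*
$$
\delta=C\log n\,\sqrt{(|\hat S_t|+s_0+1)/m_n},
$$

(i) *every $u\in\hat S_t$ satisfies $\Lambda_u\ge t-\delta$;*

(ii) *if $|\hat S_t|<\bar s$, then every $u$ with $\Lambda_u>t+\delta$ belongs to $\hat S_t$.*

No β-min condition is imposed. When $\lambda\ge\log n$, the theorem allows a small constant fraction of the nodes to be in the core.

### 3.2 Selection consistency of BIC

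**Theorem 2 (Selection consistency).** *Suppose that $s_0=o(m_n/\log^2n)$ and $s_0<\bar s=o(m_n)$, and that either*

(a) *$\lambda\ge c_0$ and $t=t_{\rm BIC}$, or*

(b) *$t-\log n\to\infty$ and $t\le2\log n$.*

*Then*
$$
P(\hat S_t\subset S_0)\to1\qquad\text{and}\qquad P(\hat S_t=S_0)\ge1-M(t+1)-o(1).
$$

In case (a) one may always take $\bar s=\lfloor n/\log^2n\rfloor$. The first conclusion says that BIC makes no false discoveries, however weak or strong the signals are.

CKL minimize BIC only over sets of highest-degree nodes. In their model a unique minimizer of (1) is such a set, since otherwise a swap would produce a second minimizer. Their procedure therefore also returns $S_0$ whenever $S_0$ is the unique minimizer of (1).

**Corollary 1 (β-min condition).** *In the setting of Theorem 2, $P(\hat S_t=S_0)\to1$ provided that, for a sufficiently large constant $C$,*
$$
\min_{u\in S_0}e^{\beta_{0u}/2}\ge1+C\sqrt{\log n/\lambda}.
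$$

This condition does not involve the largest parameter. It holds throughout the setting of the asymptotic normality theorem of CKL, their Theorem 1(ii), as long as $\mu_0$ is bounded above. In that setting $\lambda=n^{1-\gamma+o(1)}$ and $\beta_{0i}\ge\alpha\log n+\eta$, where $\gamma-\alpha<1$ and $\eta>0$. Their limiting distribution thus remains valid when the unknown support is replaced by $\hat S_t$, with the penalty in (b) if $\lambda$ is not bounded away from zero.

The restriction on $\lambda$ in (a) cannot simply be dropped. Take the undirected model with $p=0$, $\beta_0=0$ and $\rho=n^{-3/2}/2$. A node of degree at least two exists with probability bounded away from zero, and it has $\Lambda_u>\log n+1/2$. The first step in the proof of Theorem 2 gives $\delta=o_P(1)$, so BIC then selects a nonempty model.

### 3.3 Optimality

The next theorem shows that the level $\log n$ in Theorem 2 cannot be lowered to first order.

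**Theorem 3 (Lower bounds).**

(i) *Consider the undirected model with $p=0$, $\lambda\ge c_0$ and $s_0\le n/2$. Let the network be generated from $(\mu_0,\beta)$, where $\beta$ is a uniformly random permutation of $\beta_0$. Every estimator $\tilde S$, even one that depends on $\mu_0$ and $\beta_0$, satisfies*
$$
P(\tilde S=S(\beta))\le\exp\Big\{-\tfrac12M\big(\log n-C\sqrt{\log n\,\log\log n}\big)\Big\}+o(1).
$$

(ii) *Consider any model of Section 2. For each $u\notin S_0$, let $\theta^u$ be obtained from $\theta_0$ by giving $\beta_u$ an arbitrary positive value. For every estimator $\tilde S$ and all but at most $n/\log n$ of these $u$,*
$$
P_{\theta^u}(\tilde S=S_0\cup\{u\})\le P_{\theta^u}(\Lambda_u>\log n-2\log\log n)+1/\log n .
$$

In the SβM, then, BIC succeeds if $M(\log n+1)\to0$, and no method succeeds unless $M(x_n)\to0$ at a level $x_n=(1-o(1))\log n$. This comparison holds for each parameter vector separately, not only in the worst case. For equal signals it gives explicit thresholds.

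**Corollary 2 (Sharp thresholds).** *Consider the undirected model with $p=0$ and $s_0=n^{a+o(1)}$, where $0<a<1$, and take $\bar s=\lfloor n/\log^2n\rfloor$. Let all nonzero parameters equal $\beta_*$, and put $w_n=n\sigma(\mu_0)(1-\sigma(\mu_0))$. For fixed $\kappa,\nu>0$, define $J$ as follows.*

| Background degree | Signal | $J$ |
|---|---|---|
| $\lambda/\log n\to\infty$ | $\beta_*=\kappa\sqrt{2\log n/w_n}$ | $(\kappa-1)_+^2$ |
| $\lambda=\nu\log n$ | $\beta_*$ fixed | $\nu\{e^{\beta_*}-e^b-(\beta_*-b)e^b\}1\{\beta_*>b\}$ |
| $c_0\le\lambda=o(\log n)$ | $\lambda e^{\beta_*}=\kappa\log n$ | $\kappa$ |

*In the second row, $b>0$ solves $\nu(be^b-e^b+1)=1$. If $J>a$, BIC recovers the support with probability tending to one. If $J<a$, the success probability of every estimator tends to zero in the setting of Theorem 3(i).*

The effective sample size of a sparse network is its number of edges $d_+$ (Krivitsky and Kolaczyk, 2015). This suggests the penalty $t=\frac12\log d_+$, which CKL also consider and find similar or slightly worse in simulations.

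**Proposition 1 (Smaller penalties overfit).** *Suppose that $\lambda\ge c_0$ and $s_0<\bar s=o(m_n)$, and fix $\kappa>0$. With probability tending to one, $\hat S_t\ne S_0$ for all $0\le t\le(1-\kappa)\log n$. In particular, the penalty $\frac12\log d_+$ is inconsistent whenever $E[d_+]\le n^{2-\kappa}$.*

## 4 Computation

With covariates or directed edges, sorting the degrees no longer solves (1). A different structure is available. The loss of a dyad is a convex function of the sum of two effects. If the dyads form a bipartite graph, reversing the sign of the effects on one side turns the minimization into a cut problem, and the $\ell_0$ penalty does not disturb this.

The dyads of an undirected network are not bipartite, so we give each effect two copies. For $\vartheta=(\mu,\xi,\alpha,\beta)$ and each *ordered* pair $u\sim v$, put
$$
p_{uv}(\vartheta)=\sigma(\mu+z_{uv}^T\xi+\alpha_u+\beta_v).
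$$
Let $\tilde\ell_n(\vartheta)$ be the sum of the Bernoulli negative log-likelihoods over all ordered pairs. We identify $\theta$ with $(\mu,\xi,\beta,\beta)$, so that $\tilde\ell_n(\theta)=2\ell_n(\theta)$. Background rows are defined from $(\mu,\xi,\beta)$ as before.

The algorithm has two steps. The constant $C_1$ is that of Lemma 3 and depends only on $p$.

1. Minimize $\tilde\ell_n(\vartheta)+2C_1(\|\alpha\|_0+\|\beta\|_0)\log n$ over all $\vartheta$ whose coordinates are multiples of $n^{-3}$, with $\mu\in[-2\log n,\log n]$, $\xi\in[-C_0,C_0]^p$ and $\alpha_u,\beta_u\in[0,8\log n]$. Call the minimizer $\hat\vartheta$.
2. Compute $\hat\Lambda_u=\Lambda(d_u;q_u(\hat\vartheta))$ and return $\{u:\hat\Lambda_u>t\}$.

**Theorem 4 (Polynomial-time computation).**

(i) *The algorithm runs in time polynomial in $n$. If $s_0+1\le cm_n$, then with probability at least $1-2/n$,*
$$
\max_{u\in V}\big|(\hat\Lambda_u\wedge3\log n)-(\Lambda_u\wedge3\log n)\big|\le C\log n\,\sqrt{(s_0+1)/m_n}.
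$$

(ii) *In the setting of Theorem 2, the output satisfies both conclusions of that theorem. If $M(t+1)\to0$, then with probability tending to one the output is the unique global minimizer of (1).*

(iii) *For a directed network and for every data set, $\ell_n(\theta)+t\|\beta\|_0$ can be minimized over $|\mu|\le B$, $\xi\in[-C_0,C_0]^p$, $\beta\in[0,B]^V$ to within an additive error $\epsilon$, in time polynomial in $n$, $B$ and $1/\epsilon$.*

The algorithm uses neither $\bar s$ nor any knowledge of $s_0$ or $\lambda$. Its running time is a polynomial of high degree, growing with $p$. We present it as a proof of tractability and have not studied it numerically.

## 5 Conclusion

The $\ell_0$-penalized estimator in the SβM behaves like an oracle that tests one node at a time. As a result, ordinary BIC is selection consistent in sparse networks and reaches the threshold at which recovery becomes possible. The same guarantees are available in polynomial time with covariates and directed edges.

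Our results have three limitations. The analysis of BIC requires a bound on the model size and $s_0=o(m_n/\log^2n)$, so it does not cover a core containing a fixed fraction of the nodes. The lower bound for a whole core, Theorem 3(i), uses exchangeability; in the other models we prove optimality only for one additional effect. Finally, a fast implementation of Step 1 remains to be developed.

## Appendix A: Proofs

### A.1 One-dimensional lemmas

Fix $q\in(0,1)^{n-1}$ and write $\psi=\psi_q$. Let $P_b$ be the law of a sum $d$ of independent Bernoulli variables with logits $\sigma^{-1}(q_v)+b$. This law has mean $\psi'(b)$ and variance $\psi''(b)$, and $dP_b/dP_0=e^{bd-\psi(b)}$. For $q=q_u(\theta_0)$, the law of $d_u$ is $P_{\beta_{0u}}$. Define
$$
K(b)=b\psi'(b)-\psi(b)=\int_0^by\psi''(y)\,dy .
$$

Choose a constant $a_0>0$ such that $\sigma(\mu_0+z_{uv}^T\xi_0)\in[2a_0\rho,1-2a_0]$ for all dyads. Call $q$ *regular* if at least $n/4$ of its entries lie in $[a_0\rho,1-a_0]$.

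If $s_0\le n/2$, each true row $q_u(\theta_0)$ has at least $n/3$ entries indexed by $v\notin S_0$. These entries lie in $[2a_0\rho,1-2a_0]$ and are at most $C\rho$. True rows are therefore regular, and satisfy
$$
\psi''(y)\ge c\lambda e^y\qquad\text{whenever } y\ge0 \text{ and }\rho e^y\le C'. \tag{2}
$$
Here $c$ also depends on $C'$.

**Lemma 1.** *Let $q$ be regular and $0<x\le3\log n$. There is a unique $b=b_x>0$ with $K(b)=x$. The quantities $\Lambda(d;q)-x$, $\ d-\psi'(b)$ and $bd-\psi(b)-x$ have the same sign. Moreover,*
$$
e^b\le Cn/m_n,\qquad b^2\psi''(b)\le(2+b)x,\qquad (b\wedge1)^2\psi''(b)\ge e^{-b}x .
$$

*Proof.* The function $K$ is continuous and strictly increasing. It is the sum over $v$ of the Kullback–Leibler divergences of $\mathrm{Ber}(q_v')$ from $\mathrm{Ber}(q_v)$, where $q_v'=q_ve^b/(1-q_v+q_ve^b)$. Each divergence is at least $(q_v'-q_v)^2/(2q_v')$.

Suppose that $e^b\ge2$ and $q_v\in[a_0\rho,1-a_0]$. Then $q_v'\ge(q_ve^b\wedge1)/2$ and
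$$q_v'-q_v=q_v'(1-q_v)(1-e^{-b})\ge a_0q_v'/2.$$
Hence $K(b)\ge c(\lambda e^b\wedge n)$ for $e^b\ge2$. This proves that $b_x$ exists and that $e^{b_x}\le\max\{2,C\log n/\lambda\}\le Cn/m_n$.

The statement on signs follows because $\Lambda(\psi'(b);q)=K(b)$, and $\Lambda(\cdot\,;q)$ is nondecreasing and strictly increasing where it is positive.

Since $|\psi'''|\le\psi''$, we have $e^{y-b}\le\psi''(y)/\psi''(b)\le e^{b-y}$ on $[0,b]$. Multiplying by $y$ and integrating gives
$$
\frac{b^2}{2+b}\le b-1+e^{-b}\le\frac{K(b)}{\psi''(b)}\le e^b(b\wedge1)^2 . \qquad\square
$$

**Lemma 2 (Null tails).** *Suppose that $s_0\le n/2$ and $u\notin S_0$. Then $P(\Lambda_u\ge x)\le e^{-x}$ for $0<x\le3\log n$. If also $\lambda\ge c_0$, then for $\frac12\log n\le x\le2\log n$,*
$$
e^{-x-r_n}\le P(\Lambda_u\ge x)\le Ce^{-x}(\log n)^{-1/4},\qquad r_n=C\sqrt{\log n\,\log\log n}.
$$

*Proof.* Let $b=b_x$. By Lemma 1 and a change of measure,
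$$
P(\Lambda_u\ge x)=e^{-x}E_b\big[e^{-b(d-\psi'(b))};\ d\ge\psi'(b)\big]\le e^{-x}.
$$

The characteristic function of $P_b$ at $y$ has modulus at most $\exp\{-\psi''(b)(1-\cos y)\}$. Every atom of $P_b$ therefore has mass at most $C/\sqrt{\psi''(b)}$. Summing a geometric series bounds the expectation above by $C/\{(b\wedge1)\sqrt{\psi''(b)}\}$.

We claim that $(b\wedge1)^2\psi''(b)\ge c\sqrt{\log n}$, which gives the upper bound. If $e^b\le\sqrt{\log n}$, this follows from the last inequality of Lemma 1. Otherwise it follows from (2), which applies because $\rho e^b\le C(\rho+\log n/n)\le C$.

For the lower bound, let $r=C_2\sqrt{\log n\log\log n}$ and now take $b=b_{x+r}$. Lemma 1 gives $b\le C\log\log n$, and hence $b^2\psi''(b)\le r^2/4$ if $C_2$ is large. By Chebyshev's inequality, the event $|b(d-\psi'(b))|\le r$ has $P_b$-probability at least $3/4$. On this event $x\le bd-\psi(b)\le x+2r$. Thus $P(\Lambda_u\ge x)\ge\frac34e^{-x-2r}$. $\square$

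We also use the inequality of Finner (1992). If nonnegative functions $f_u$ depend on independent variables, and each variable enters at most two of them, then $E\prod_uf_u\le\prod_u(Ef_u^2)^{1/2}$. Every dyad enters two degrees. Hence, for events $F_u$ determined by $d_u$ and any $U\subset V$,
$$
P(\text{no }F_u\text{ with }u\in U\text{ occurs})\le\exp\Big\{-\tfrac12\sum_{u\in U}P(F_u)\Big\}. \tag{3}
$$

### A.2 Proof of Theorem 1

We work with the doubled parameter $\vartheta$ of Section 4, so that the lemmas also serve for Theorem 4. Let $\phi(q)=\arcsin\sqrt q$ and $h(q,q')=|\phi(q)-\phi(q')|$. Summing over ordered pairs, define
$$
H^2(\vartheta)=\sum_{u\sim v}h\big(p_{uv}(\vartheta),p_{uv}(\theta_0)\big)^2 .
$$

**Lemma 3.** *There is a constant $C_1\ge1$, depending only on $p$, such that with probability at least $1-1/n$, for all $\vartheta$,*
$$
H^2(\vartheta)\le\tilde\ell_n(\vartheta)-\tilde\ell_n(\theta_0)+C_1(\|\alpha\|_0+\|\beta\|_0+1)\log n .
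$$

*Proof.* Split the ordered pairs into two halves, each containing every dyad once. It suffices to prove the inequality for each half with probability at least $1-1/(2n)$. Within a half the observations are independent. Index them by $e$, and let $f_0$ be their true likelihood.

Let $k=\|\alpha\|_0+\|\beta\|_0$, and let $g_e$ be $p_e(\vartheta)$ rounded down to a multiple of $n^{-4}$. Given the supports, the vector $g$ is determined by at most $n^6$ affine inequalities in $k+p+1$ variables. It therefore takes at most $(n^6+1)^{k+p+1}$ values. Including the choice of supports, there are at most $n^{C(k+1)}$ possibilities.

The function
$$f_g=\prod_e(g_e+n^{-4})^{A_e}(1-g_e)^{1-A_e}$$
dominates the likelihood of every $\vartheta$ with rounding $g$. Fix such a $\vartheta$ and let $h_e=h(p_e(\vartheta),p_e(\theta_0))\in[0,\pi/2]$. The Hellinger affinity of the two Bernoulli laws is $\cos h_e\le e^{-h_e^2/2}$. Hence
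$$
E\sqrt{f_g/f_0}\le\prod_e\big(e^{-h_e^2/2}+2n^{-2}\big)\le C\exp\Big(-\tfrac12\sum_eh_e^2\Big).
$$

Let $H_g^2$ be the supremum of $\sum_eh_e^2$ over all $\vartheta$ with rounding $g$. By Markov's inequality,
$$\log(f_g/f_0)\le-H_g^2+2x+C$$
with probability at least $1-e^{-x}$. Take $x$ to be a large multiple of $(k+1)\log n$, and apply the union bound over $g$ and $k$. $\square$

The next lemma is deterministic. It converts a crude global bound into a bound for every effect.

**Lemma 4.** *Suppose that $\|\alpha\|_0+s_0\le k\le cm_n$ and $H^2(\vartheta)\le k\log n$, where $c$ is sufficiently small. Then for all $u\in V$ and all $d$,*
$$
\big|\big(\Lambda(d;q_u(\vartheta))\wedge3\log n\big)-\big(\Lambda(d;q_u(\theta_0))\wedge3\log n\big)\big|\le C\log n\,\sqrt{k/m_n}.
$$

*Proof.* **Step 1: every row is accurate.** We show that, for every $u$,
$$
\sum_{v\sim u}h\big(q_{uv}(\vartheta),q_{uv}(\theta_0)\big)^2\le\eta^2:=\frac{Ck\log n}{n}. \tag{4}
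$$

Fix $v$. For $u\sim v$, let $x_u$ and $x_u+f_u$ be the logits of $q_{uv}(\theta_0)$ and $q_{uv}(\vartheta)$, and let $I_u$ be the interval between them. The distance between the two probabilities is
$$h_u=\int_{I_u}\omega(y)\,dy,\qquad \omega(y)=\frac1{4\cosh(y/2)},$$
and $\log\omega$ is Lipschitz. The number $f_u$ is an affine function of $z_{uv}$. By Assumption 1(b), both $x_u$ and $f_u$ vary by at most a constant $C_3$ as $u$ varies.

Let $F=\max_u|f_u|$. By Assumption 1(c), at least $(n-1)/(2C_0)$ effects $u'\sim v$ satisfy $|f_{u'}|\ge F/\sqrt{2C_0}$. At least half of them have $\alpha_{u'}=\beta_{0u'}=0$. For any such $u'$ and any $u\sim v$, we have $h_u\le Ch_{u'}$, by the following two cases.

- If $F\le C_3+1$, all the intervals lie within a bounded distance of $x_{u'}$. Then $h_u\le C\omega(x_{u'})F\le Ch_{u'}$.
- If $F>C_3+1$, then $I_{u'}$ has length at least one, and $I_u$ lies in its $2C_3$-neighborhood. Again $h_u\le Ch_{u'}$.

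For these $u'$, the background probabilities are the actual probabilities $p_{u'v}(\vartheta)$ and $p_{u'v}(\theta_0)$. Averaging over them gives
$$
h_u^2\le\frac Cn\sum_{u'\sim v}h\big(p_{u'v}(\vartheta),p_{u'v}(\theta_0)\big)^2 .
$$
Summing over $v\sim u$ proves (4).

An entry that moves from $[2a_0\rho,1-2a_0]$ to outside $[a_0\rho,1-a_0]$ contributes at least $c\rho$ to (4). There are at most $C\eta^2/\rho\le Cnk/m_n$ such entries. Hence $q_u(\vartheta)$ is regular when the constant in the hypothesis is small.

**Step 2: the statistic is stable.** Let $q,q'$ be the two rows, in either order. Suppose that $\Lambda(d;q)\ge x$, where $0<x\le3\log n$. Let $b=b_x$ be defined from $q$, so that $bd-\psi_q(b)\ge x$.

As a function of the angle $\phi=\phi(q_v)$, the summand of $\psi_q(b)$ is
$$G(\phi)=\log\{1+(e^b-1)\sin^2\phi\}.$$
Direct differentiation gives $G''\le2e^b$ and $G'=2e^{b/2}(1-e^{-b})\sqrt{\tau_v}$, where $\tau_v$ is the variance of the $v$th Bernoulli variable under $P_b$. By Taylor's theorem, the Cauchy–Schwarz inequality and (4),
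$$
\psi_{q'}(b)-\psi_q(b)\le2e^{b/2}(b\wedge1)\sqrt{\psi_q''(b)}\;\eta+e^b\eta^2 .
$$
Lemma 1 gives $(b\wedge1)^2\psi_q''(b)\le3x$ and $e^b\eta^2\le Ck\log n/m_n$. The right side is therefore at most $C\log n\sqrt{k/m_n}$. It follows that $\Lambda(d;q')\ge x-C\log n\sqrt{k/m_n}$. $\square$

*Proof of Theorem 1.* Work on the event of Lemma 3. Let $T=\hat S_t$ and $\epsilon\in(0,1)$. Choose $\theta$ with $S(\beta)\subset T$ and $\ell_n(\theta)\le L(T)+\epsilon$.

Since $S_0$ is a candidate in (1), we have $\ell_n(\theta)\le\ell_n(\theta_0)+ts_0+1$. By Lemma 3, the hypotheses of Lemma 4 hold with $k=C(|T|+s_0+1)$. Thus $\Lambda_u'=\Lambda(d_u;q_u(\theta))$ and $\Lambda_u$ differ by at most $\delta$ after truncation at $3\log n$. If the constant $c$ in the theorem is small, then $t+\delta<3\log n$.

**Part (i).** Let $u\in T$. Optimality of $T$ gives $L(T\setminus\{u\})\ge L(T)+t$. Setting $\beta_u=0$ therefore raises $\ell_n(\theta)$ by at least $t-\epsilon$, so $\Lambda_u'\ge t-\epsilon$. Hence $\Lambda_u\ge t-\epsilon-\delta$. Let $\epsilon\to0$.

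**Part (ii).** Let $u\notin T$ and $|T|<\bar s$. Optimality gives $L(T\cup\{u\})\ge L(T)-t$. No value of $\beta_u$ can then lower $\ell_n(\theta)$ by more than $t+\epsilon$, so $\Lambda_u'\le t+\epsilon$. For small $\epsilon$ this implies $\Lambda_u\le t+\epsilon+\delta$. Let $\epsilon\to0$. $\square$

### A.3 Proofs for Sections 3.2 and 3.3

*Proof of Theorem 2.* We apply Theorem 1 twice. Since $\bar s=o(m_n)$, we have $\delta\le\delta_1$ for a deterministic $\delta_1=o(\log n)$. By Lemma 2, the expected number of $u\notin S_0$ with $\Lambda_u\ge t-\delta_1$ is at most $2e^{1+\delta_1}=n^{o(1)}$. Thus $|\hat S_t|\le s_0+n^{o(1)}$ with probability tending to one. Assumption 1(a) gives $m_n\ge n^{c_0}/(2\log n)$, so on this event $\delta=o(1)$.

By Lemma 2, the probability that some $u\notin S_0$ has $\Lambda_u\ge t-1$ is $O((\log n)^{-1/4})$ in case (a), and $O(ne^{-t})$ in case (b). Both tend to zero. Theorem 1(i) now gives $\hat S_t\subset S_0$ with probability tending to one.

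In that case $|\hat S_t|<\bar s$. By Theorem 1(ii), $\hat S_t$ contains every $u$ with $\Lambda_u>t+1$. A union bound over $S_0$ completes the proof. $\square$

For the corollaries, fix $u\in S_0$ and use the row $q_u(\theta_0)$. Put
$$\mathcal J(b,\beta)=\int_b^\beta(\beta-y)\psi''(y)\,dy.$$
For $0\le b\le\beta$,
$$
\frac{dP_\beta}{dP_b}=\exp\{-\mathcal J(b,\beta)+(\beta-b)(d-\psi'(b))\}. \tag{5}
$$
By Lemma 1, $\Lambda_u\le x$ is equivalent to $d_u\le\psi'(b_x)$. Hence
$$
P(\Lambda_u\le x)\le e^{-\mathcal J(b_x,\beta_{0u})}\qquad\text{if }\beta_{0u}\ge b_x . \tag{6}
$$

*Proof of Corollary 1.* Let $R=C\sqrt{\log n/\lambda}$. Define $b_1<\beta_1$ by $e^{b_1/2}=1+R/2$ and $e^{\beta_1/2}=1+R$. For large $n$ we have $\rho e^{\beta_1}\le2C_0+1$, so (2) holds on $[0,\beta_1]$ with a constant that does not depend on $C$.

We use the elementary inequalities
$$
\int_0^bye^y\,dy\ge(e^{b/2}-1)^2,\qquad\int_b^\beta(\beta-y)e^y\,dy\ge(e^{\beta/2}-e^{b/2})^2 .
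$$
They show that both $K(b_1)$ and $\mathcal J(b_1,\beta_1)$ are at least $c\lambda R^2/4$, which exceeds $3\log n$ if $C$ is large. Thus $b_{t+1}\le b_1$ and $\mathcal J(b_{t+1},\beta_{0u})\ge3\log n$. By (6), $M(t+1)\le2n^{-2}$. $\square$

*Proof of Theorem 3.* **Part (i).** The likelihood depends on the permutation only through $\exp(\sum_i\beta_id_i)$. Let $T$ be a possible support, and suppose that $i\in T$, $j\notin T$ and $d_j\ge d_i$. Exchanging $\beta_i$ and $\beta_j$ does not decrease the likelihood. The posterior probability of $T$ is therefore at most that of $(T\setminus\{i\})\cup\{j\}$.

Fix an integer $N$. Call $T$ *ambiguous* if some $i\in T$ has at least $N$ such nodes $j$. An ambiguous set has posterior probability at most $1/(N+1)$. Consequently,
$$
P(\tilde S=S(\beta))\le\frac1{N+1}+P(S(\beta)\text{ is not ambiguous}).
$$
By symmetry, the last probability may be computed at $\beta=\beta_0$.

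Let $x=\log n-2r_n$. Divide the complement of $S_0$ into $N$ groups, each of size at least $n/(3N)$. By Lemma 2 and (3), with probability tending to one each group contains a node $j$ with $\Lambda_j\ge x+1$. Again by (3), some $i\in S_0$ has $\Lambda_i\le x$ with probability at least $1-e^{-M(x)/2}$.

Up to ordering, the row of $i$ is obtained from the row of $j$ by replacing the entry $\sigma(\mu_0+\beta_{0i})$ with the smaller entry $\sigma(\mu_0)$. Hence $\Lambda(d;q_i(\theta_0))\ge\Lambda(d;q_j(\theta_0))$ for all $d$, and $\Lambda_i<\Lambda_j$ forces $d_i<d_j$. So $S_0$ is ambiguous with probability at least $1-e^{-M(x)/2}-o(1)$. Let $n\to\infty$ and then $N\to\infty$.

**Part (ii).** The events $F_u=\{\tilde S=S_0\cup\{u\}\}$ are disjoint. All but at most $n/\log n$ of them therefore satisfy $P_{\theta_0}(F_u)\le\log n/n$. The statistic $\Lambda_u$ is the same under $\theta_0$ and $\theta^u$, and $dP_{\theta^u}/dP_{\theta_0}\le e^{\Lambda_u}$. Thus
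$$
P_{\theta^u}(F_u)\le P_{\theta^u}(\Lambda_u>x)+e^xP_{\theta_0}(F_u).
$$
Take $x=\log n-2\log\log n$. $\square$

*Proof of Corollary 2.* Let $x=(1+o(1))\log n$ and $u\in S_0$. In all three cases $s_0e^{\beta_*}=o(n)$, so the core contributes negligibly to $\psi''$. It follows that
$$\psi''(y)=(1+o(1))w_ne^y\qquad\text{uniformly for }0\le y\le\max\{\beta_*,b_{2\log n}\}.$$
Solving $K(b_x)=x$ gives the following.

- In the first case, $b_x=(1+o(1))\sqrt{2\log n/w_n}$.
- In the second case, $b_x\to b$.
- In the third case, $\lambda e^{b_x}=(1+o(1))\log n/b_x$, which tends to infinity and is $o(\log n)$.

In each case $\mathcal J(b_x\wedge\beta_*,\beta_*)=(J+o(1))\log n$. Then (6) yields $P(\Lambda_u\le x)\le n^{-J+o(1)}$.

For the reverse bound, fix $\epsilon\in(0,1)$ and let $b'=\beta_*\wedge b_{(1-\epsilon)\log n}$. The same formulas give
$$
\sqrt{\psi''(b')}=o\big(\psi'(b_x)-\psi'(b')\big),\qquad(\beta_*-b')\sqrt{\psi''(b')}=o(\log n).
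$$
The event $|d-\psi'(b')|\le2\sqrt{\psi''(b')}$ has $P_{b'}$-probability at least $3/4$, and it implies $\Lambda_u\le x$. By (5),
$$P(\Lambda_u\le x)\ge\exp\{-\mathcal J(b',\beta_*)-o(\log n)\}.$$
Letting $\epsilon\to0$ shows that $M(x)=n^{a-J+o(1)}$. Now apply Theorems 2 and 3(i). $\square$

*Proof of Proposition 1.* We may assume that $\kappa<1$. By Lemma 2 and (3), with probability tending to one some $u\notin S_0$ has $\Lambda_u\ge(1-\kappa/2)\log n$. Suppose that $\hat S_t=S_0$ for some $t\le(1-\kappa)\log n$. Then $|\hat S_t|<\bar s$ and $\delta=o(\log n)$, so Theorem 1(ii) gives $u\in\hat S_t$, a contradiction.

For the last claim, Markov's inequality gives $\frac12\log d_+\le(1-\kappa/3)\log n$ with probability tending to one. $\square$

### A.4 Proof of Theorem 4

**Part (i).** We first consider the running time. There are polynomially many grid values of $(\mu,\xi)$, so fix one. Let $a_1<a_2<\cdots$ be the positive grid values for an effect. Encode $\alpha$ and $\beta$ by the binary variables
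$$
x_{u,l}=1\{\alpha_u\ge a_l\},\qquad y_{v,l}=1\{\beta_v<a_l\}.
$$
Any function of $\alpha_u$ alone is affine in the $x_{u,l}$, and any function of $\beta_v$ alone is affine in the $y_{v,l}$. This covers the penalty.

The loss of the pair $(u,v)$ is a convex function of $\alpha_u+\beta_v$, so its mixed second differences $c_{ll'}$ are nonnegative. It equals a function of $\alpha_u$, plus a function of $\beta_v$, plus
$$\sum_{l,l'}c_{ll'}\,x_{u,l}(1-y_{v,l'}).$$
The ordering constraints are enforced by terms $x_{u,l+1}(1-x_{u,l})$ and $y_{v,l}(1-y_{v,l+1})$ with infinite weights.

The objective is thus an affine function of binary variables plus a nonnegative combination of terms $x(1-x')$. Up to a constant, this is the capacity of a source–sink cut in a directed graph of polynomial size. It is minimized by a maximum flow computation. Step 2 of the algorithm consists of one-dimensional concave maximizations.

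For the error bound, let $\theta_1$ be obtained from $\theta_0$ by truncating $\beta_0$ at $8\log n$ and rounding each coordinate toward zero to the grid. A dyad containing a truncated effect has edge probability at least $1-Cn^{-6}$ under both parameters. With probability at least $1-1/n$, all such dyads are edges. The loss of a dyad is 1-Lipschitz in its logit, so on this event $\tilde\ell_n(\theta_1)\le\tilde\ell_n(\theta_0)+1$.

Let $\hat k=\|\hat\alpha\|_0+\|\hat\beta\|_0$. Comparing $\hat\vartheta$ with $\theta_1$ and applying Lemma 3 gives
$$
0\le H^2(\hat\vartheta)\le1+2C_1(2s_0-\hat k)\log n+C_1(\hat k+1)\log n .
$$
Hence $\hat k\le4s_0+2$ and $H^2(\hat\vartheta)\le C(s_0+1)\log n$. Lemma 4 gives the claim.

**Part (ii).** In the setting of Theorem 2, the error in Part (i) is $o(1)$. With probability tending to one, the output therefore lies between $\{u:\Lambda_u>t+1\}$ and $\{u:\Lambda_u\ge t-1\}$. The rest of the proof of Theorem 2 applies unchanged. If $M(t+1)\to0$, then with probability tending to one both the output and every minimizer of (1) equal $S_0$.

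**Part (iii).** In a directed network each dyad joins a sender effect to a receiver effect. The cut construction thus applies to $\ell_n(\theta)+t\|\beta\|_0$ itself, with senders in the role of $\alpha$ and receivers in the role of $\beta$. Use a grid of mesh $\epsilon/(Cn^2)$. Rounding toward zero changes $\ell_n$ by at most $\epsilon$ and does not enlarge the support. $\square$
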